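# Families of positively curved metrics on spheres and complex projective spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the observer moduli space of metrics of positive sectional curvature has infinitely many non-zero homotopy groups for $\mathbb{CP}^n$, $n\ge4$, and for $S^n$, $n\ge8$. We construct elements of infinite order for $\mathbb{CP}^n$ in degree 2 and for spheres in degrees 1, 2 and 3. We also show that the full moduli space of positively curved metrics on the oriented sphere $S^{4i+2}$, $i\ge1$, has infinite fundamental group.

## 1. Introduction

Let $M$ be a closed connected oriented manifold. As in [He], $\mathrm{Diff}(M)$ is the group of orientation-preserving diffeomorphisms, and $\mathrm{Diff}_{x_0}(M)$ is the subgroup that fixes $x_0$ and acts trivially on $T_{x_0}M$. Throughout, $C$ is an open, diffeomorphism-invariant curvature condition implied by $\sec>0$, and $\mathcal R^C(M)$ is the space of metrics satisfying $C$. The full moduli space and the observer moduli space are
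$$\mathcal M^C(M)=\mathcal R^C(M)/\mathrm{Diff}(M),\qquad \mathcal M^C_{x_0}(M)=\mathcal R^C(M)/\mathrm{Diff}_{x_0}(M).$$
Homotopy groups are based at the Fubini–Study metric or the round metric.

### Previous results

For $\sec>0$, the best result in positive degrees known to me is Hertl's [He, Theorem A]:

* $\pi_2\mathcal M^C_{x_0}(\mathbb{CP}^n)$ has an element of order at least $n+1$ for even $n$, and at least $(n+1)/2$ for odd $n$;
* $\pi_{2j}\mathcal M^C_{x_0}(\mathbb{CP}^n)\otimes\mathbb Q\neq0$ for odd $j$ with $3\le j\le n-1$.

All fibres in Hertl's families are isometric, so these classes vanish in the full moduli space. Kreck and Stolz [KS] showed that $\mathcal M^{\sec>0}(M)$ can be disconnected.

In the homotopy groups of $\mathcal R^{\sec>0}(M)$, there is 2-torsion for spheres [CSS], and there are elements of infinite order for certain manifolds with non-zero rational Pontryagin classes [Fr]. These classes come from the action of diffeomorphisms, so they too vanish in the moduli space.

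For weaker curvature conditions, the observer moduli spaces of high-dimensional odd spheres have non-trivial rational homotopy. This is proved in [BHSW] for $\mathrm{scal}>0$ and in [BWW] for $\mathrm{Ric}>0$. Full moduli spaces can have non-trivial higher homotopy for $\mathrm{scal}>0$ [BHSW] and for non-negative curvature [TW]. For $\mathrm{Ric}>0$, the only known results on the full moduli space concerned its components; see [Ric, §2].

### New results

The first theorem contains Hertl's theorem.

**Theorem A.** *Let $n\ge2$, and let $j$ be odd with $1\le j\le n-1$.*

1. *$\pi_{2j}\mathcal M^C_{x_0}(\mathbb{CP}^n)$ has a direct summand $\mathbb Z$.*
2. *If $j\ge3$ and $p$ is an odd prime, then $\pi_l\mathcal M^C_{x_0}(\mathbb{CP}^n)$ has an element of order $p$ for every $l\ge2n$ with $l\equiv2j-1\pmod{2p-2}$.*

For example, if $n\ge4$, there is 3-torsion in every degree $l>2n$ with $l\equiv1\pmod4$.

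Bundles of round spheres give constant maps to the moduli space, so the remaining theorems require new families of metrics. In Theorems B and C we also assume that $C$ implies $\mathrm{scal}>0$. This includes $\sec>0$ and $\mathrm{Ric}>0$.

**Theorem B.** *Let $n\ge6$ and $k\in\{1,2,3\}$, with $n+k\equiv3\pmod4$. The image of*
$$\pi_k\mathcal R^C(S^n)\to\pi_k\mathcal M^C_{x_0}(S^n)$$
*contains an element of infinite order. If $k=2$, then also $H^{2l}(\mathcal M^C_{x_0}(S^n);\mathbb Q)\ne0$ for all $l\ge0$.*

**Theorem C.** *If $n\ge6$ and $n\equiv2\pmod4$, there is a non-zero homomorphism $\pi_1\mathcal M^C(S^n)\to\mathbb Q$.*

**Theorem D.** *Let $n\ge8$. For every $k\ge3$ with $n+k\equiv11\pmod{60}$, at least one of $\pi_{k-1}\mathcal M^C_{x_0}(S^n)$ and $\pi_k\mathcal M^C_{x_0}(S^n)$ is non-zero.*

To my knowledge, Theorem C gives the first non-contractible component of a full moduli space for $\sec>0$, and also for $\mathrm{Ric}>0$, on a closed manifold. It uses the convention that diffeomorphisms preserve orientation. I make no claim about $\pi_k$ of the full moduli space for $k\ge2$.

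**Credit for the methods.** He, Liu and Yau [HLY] recently obtained positive curvature on exotic 7-spheres, using connection metrics whose small fibres have concave radius. Their method was extended to Sperança's star quotients [Sp] in [GG1, DHZ, CDZ]. These papers construct single metrics by gluing two discs. Section 3 uses their idea, but replaces the gluing by one smooth metric over a convex hypersurface, which works in families.

The filling in Section 5 and its characteristic number are adapted from [DHZ, CDZ, GG2], where the number is used modulo $\mathbb Z$. Here we identify the rational number itself with an invariant of the family of metrics.

### Two standard facts

**(F1)** The map $\mathcal R^C(M)\to\mathcal M^C_{x_0}(M)$ is a principal bundle [He, §2]. Hence there is a fibre sequence
$$\mathcal R^C(M)\to\mathcal M^C_{x_0}(M)\to B\mathrm{Diff}_{x_0}(M).$$
Maps $Z\to\mathcal M^C_{x_0}(M)$ correspond to $M$-bundles over $Z$ with a fibrewise $C$-metric, a section, and a framing of the vertical tangent bundle along the section. If $Z$ is a compact manifold, these data can be made smooth by a homotopy. Also, $\mathrm{Diff}_{x_0}(S^n)\simeq\mathrm{Diff}_\partial(D^n)$.

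**(F2)** Let $p$ be an odd prime, and put $q=2p-2$ and $P^l=S^{l-1}\cup_pe^l$. There is a map $P^{3+q}\to P^3$ inducing an isomorphism in $K$-theory [CN]. Composing its suspensions and then pinching to the top cell gives maps
$$\alpha_i:P^{3+iq}\to S^3,\qquad i\ge0.$$
Every odd suspension of $\alpha_i$ induces a surjection $\mathbb Z\to\mathbb Z/p$ on $\widetilde K$.

## 2. Proof of Theorem A

Write $\mathcal O=\mathcal M^C_{x_0}(\mathbb{CP}^n)$, and let $Y$ be a simply connected finite complex. A based map $Y\to\mathcal O$ gives a $\mathbb{CP}^n$-bundle $E\to Y$ with a section.

By the Serre spectral sequence, there is a unique line bundle $L$ on $E$ that is tautological on the fibre and trivial on the section. By the Leray–Hirsch theorem, $K(E)$ is free over $K(Y)$ with basis $1,L,\dots,L^n$. Define
$$\tau(E)=\operatorname{trace}_{K(Y)}\big(L\cdot{}:K(E)\to K(E)\big)-(n+1)\in\widetilde K(Y).$$
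This class is natural in $Y$, and it is invariant under section-preserving fibre homotopy equivalences that are the identity on the base fibre. Naturality for the pinch map shows that $\tau:\pi_l\mathcal O\to\widetilde K(S^l)$ is a homomorphism for $l\ge2$.

Let $V\to Y$ be a Hermitian bundle of rank $n$ whose underlying real bundle is trivialised. Then $\mathbb P(V\oplus\mathbb C)$ has a fibrewise Fubini–Study metric. Its vertical tangent bundle along the section $\mathbb P(\mathbb C)$ is $V$, so it defines a map $Y\to\mathcal O$. The projective bundle relation
$$\sum_i(-1)^i\Lambda^i(V\oplus\mathbb C)\,L^{n+1-i}=0$$
gives $\tau(\mathbb P(V\oplus\mathbb C))=[V]-n$.

**(1)** For odd $j\le n-1$, Bott periodicity gives $\pi_{2j-1}U(n)=\mathbb Z$, and $\pi_{2j-1}SO(2n)$ has order at most two. So there is $f:S^{2j}\to\mathcal O$ such that $\tau(f)$ is twice a generator of $\widetilde K(S^{2j})=\mathbb Z$. The image of $\tau$ is therefore infinite cyclic, and it splits off.

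**(2)** Write $l+1=2j+iq$, and put
$$F=f\circ\Sigma^{2j-3}\alpha_i:P^{l+1}\to\mathcal O.$$
By (F2), $\tau(F)\ne0$. The restriction $x=[F|_{S^l}]$ satisfies $px=0$.

Suppose that $x=0$. Then $F$ factors up to homotopy through some $F':S^{l+1}\to\mathcal O$, and $\tau(F')\ne0$ in $\widetilde K(S^{l+1})=\mathbb Z$.

Filtering by the cells of the source shows that $\pi_l(\mathrm{Map}_*(\mathbb{CP}^n,\mathbb{CP}^n),\mathrm{id})$ is built from subquotients of the groups
$$\pi_{l+2c}(\mathbb{CP}^n)=\pi_{l+2c}(S^{2n+1}),\qquad1\le c\le n.$$
These are finite because $l\ge2n$. So the bundle of some non-zero multiple of $F'$ is fibre homotopy trivial together with its section. This forces $\tau(F')=0$, a contradiction. Thus $x$ has order $p$. ∎

## 3. Positive curvature in families

Let $G=S^3$ with its metric of curvature one, and let $V$ be an orthogonal representation of $G$ of dimension $n\ge2$. Let $Z$ be a compact manifold, possibly with boundary. Let $\beta:Z\times S(V)\to G$ be smooth and *equivariant*, meaning that
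$$\beta(z,gv)=g\,\beta(z,v)\,g^{-1}.$$
Then $\sigma_\beta(z,v)=(z,\beta(z,v)^{-1}v)$ is a $G$-diffeomorphism with inverse $\sigma_{\beta^{-1}}$. Define the bundle of $G$-manifolds
$$E_\beta=(Z\times D(V))\cup_{\sigma_\beta}(Z\times D(V))\longrightarrow Z.$$

**Theorem 3.1.** *The bundle $E_\beta$ has a $G$-invariant fibrewise metric of positive sectional curvature. Wherever $\beta(z_0,\cdot)\equiv1$, the metric on the fibre $S^n$ is joined to a round metric through positively curved metrics.*

If $Z$ is connected and contains such a point $z_0$, the centre of either disc gives a framed section. We then obtain a map $Z\to\mathcal M_{x_0}^{\sec>0}(S^n)$ into the component of the round metric.

We first record a curvature estimate. The same curvature blocks appear in [CDZ].

**Lemma 3.2.** *Let $P\to(B,g_B)$ be a principal $G$-bundle with connection $\omega$ and curvature $\Omega$. Give $P$ the metric $g_B+r^2|\omega|^2$, where $r:B\to(0,1]$ is smooth. For horizontal $X,Y$ and vertical $U,U'$, put*
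$$T=X\otimes U'-Y\otimes U,\qquad\rho_1=|X\wedge Y|,\quad\rho_2=|T|,\quad\rho_3=|U\wedge U'|.$$
*The unnormalised sectional curvature of $(X+U)\wedge(Y+U')$ is*
$$K=R_B(X,Y,Y,X)-\frac1r\big(\operatorname{Hess}r\otimes\langle\,,\rangle\big)(T,T)+\frac{1-|dr|^2}{r^2}\rho_3^2+\mathcal E,$$
*where*
$$|\mathcal E|\le C_0\big(r^2\rho_1^2+r^2\rho_2^2+(r+|dr|)\rho_1\rho_2+\rho_1\rho_3+|dr|\rho_2\rho_3\big).$$
*The constant $C_0$ depends only on $\dim B$ and on bounds for $\Omega$ and its covariant derivative $D\Omega$. On an open set where $\omega$ is flat, $\mathcal E=0$.*

*Proof.* Let $X,Y,X'$ be horizontal lifts. Identify $\xi,\zeta,\vartheta\in\operatorname{Im}\mathbb H$ with their fundamental fields, but take their inner products in $\operatorname{Im}\mathbb H$. Define $\Omega_\xi$ by $\langle\Omega_\xi X,Y\rangle=\langle\Omega(X,Y),\xi\rangle$. Koszul's formula gives
$$\begin{aligned}
\nabla_XY&=\nabla^B_XY-\tfrac12\Omega(X,Y),\\
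\nabla_X\xi=\nabla_\xi X&=\tfrac12r^2\Omega_\xi X+r^{-1}(Xr)\,\xi,\\
\nabla_\xi\zeta&=\tfrac12[\xi,\zeta]-r\langle\xi,\zeta\rangle\nabla r.
\end{aligned}$$
The derivative of $\Omega(X,Y)$ along $\xi$ is $-[\xi,\Omega(X,Y)]$. For $U=\xi/r$, $U'=\zeta/r$ and $U''=\vartheta/r$, substitution gives
$$\begin{aligned}
R(X,Y,Y,X)&=R_B(X,Y,Y,X)-\tfrac34r^2|\Omega(X,Y)|^2,\\
R(X,Y,X',U)&=\tfrac12\big\langle r(D_{X'}\Omega)(X,Y)-(Xr)\Omega(Y,X')+(Yr)\Omega(X,X')+2(X'r)\Omega(X,Y),\,\xi\big\rangle,\\
R(X,U,U',Y)&=-r^{-1}\operatorname{Hess}r(X,Y)\langle\xi,\zeta\rangle-\tfrac14\langle\Omega(X,Y),[\xi,\zeta]\rangle+\tfrac14r^2\langle\Omega_\zeta X,\Omega_\xi Y\rangle,\\
R(U,U',U'',X)&=\tfrac12\big\langle\Omega(X,\nabla r),\,\langle\zeta,\vartheta\rangle\xi-\langle\xi,\vartheta\rangle\zeta\big\rangle,\\
R(U,U',U',U)&=r^{-2}(1-|dr|^2)\,|U\wedge U'|^2.
\end{aligned}$$
The first Bianchi identity and the third line show that $|R(X,Y,U,U')|\le\mathrm{const}\cdot\rho_1\rho_3$, since the Hessian terms cancel.

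Now expand the curvature form on
$$X\wedge Y+(X\wedge U'-Y\wedge U)+U\wedge U'.$$
In the square of the middle term, the Lie bracket contributes only $\pm\frac12\langle\Omega(X,Y),[\xi,\zeta]\rangle$. This is bounded by a constant times $\rho_1\rho_3$. All other terms are estimated directly from the list. ∎

*Proof of Theorem 3.1.* We choose constants $A$, $\eta$ and $\varepsilon$, in this order and independently of $z$.

**The base.** For $0<\eta\le e^{-3}$, let
$$B=\{(v,t)\in V\times\mathbb R:\Phi(v,t)=1\},\qquad\Phi=|v|^2+e^t-\eta t.$$
This is a compact, strictly convex hypersurface of revolution. On it $|v|\le1$ and $t\le0$. Its upper pole is at $t=0$, and its lower pole lies below $t=-2$. Its second fundamental form and the Hessian of its height function are
$$\mathrm{II}(X,X)=\frac{2|X_v|^2+e^tX_t^2}{|\nabla\Phi|},\qquad\operatorname{Hess}t=-\frac{e^t-\eta}{|\nabla\Phi|}\,\mathrm{II}.\tag{1}$$

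Call $B\cap\{-2\le t\le-1\}$ the *band*. The bands form a smooth compact family for $\eta\in[0,e^{-3}]$. So there is $\delta>0$, independent of $\eta$, such that on the band
$$\sec_B\ge\delta,\qquad-\operatorname{Hess}t\ge\delta g_B.$$

**The bundle.** Let $B_-$ be $B$ minus its upper pole, and let $B_+$ be $B$ minus its lower pole. Form a principal bundle $P_z$ by gluing $B_-\times G$ to $B_+\times G$ via
$$q_+=\beta(z,v/|v|)\,q_-.$$
Fix a smooth function $\chi(t)$ that equals $0$ for $t\le-2$ and $1$ for $t\ge-1$. Put
$$\omega=(1-\chi)\,q_-^{-1}dq_-+\chi\,q_+^{-1}dq_+.$$
This connection is flat off the band. In the coordinates $(v/|v|,t)$ it does not depend on $\eta$. So $C_0$ in Lemma 3.2 can be chosen independently of $\eta$ and $z$.

By equivariance of $\beta$, the formula
$$g\star((v,t),q_\pm)=((gv,t),gq_\pm)$$
defines a free action on $P_z$. It preserves $\omega$ and commutes with the principal action.

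**The constants.** Let $\kappa=\max\{|\xi v|:|\xi|=|v|=1\}$. Choose $A$ and then $\eta$ so that
$$\delta(\delta A-C_0)>C_0^2,\qquad8A\kappa^2\eta<1.$$
Give $P_z$ the metric of Lemma 3.2 with
$$r=\varepsilon+A\varepsilon^3t.$$
For small $\varepsilon$, we have $\varepsilon/2\le r\le\varepsilon$ and $|dr|\le\varepsilon\le1/2$ on $B$. Both actions are isometric. We claim that all planes orthogonal to the $\star$-orbits have positive curvature.

**Over the band.** Put $x_1=\rho_1$, $x_2=\varepsilon\rho_2$ and $x_3=\rho_3/\varepsilon$. Lemma 3.2 gives
$$K\ge\delta x_1^2-2C_0x_1x_2+(\delta A-C_0)x_2^2+\tfrac34x_3^2-C_0\varepsilon\,(\varepsilon x_1^2+x_1x_3+x_2x_3).$$
By the choice of $A$, this quadratic form is positive definite for small $\varepsilon$. So every plane over the band has positive curvature.

**Off the band.** Here $P_z$ is a warped product in one of the two charts. Let $X+U$ be orthogonal to the $\star$-orbit. Write $U=\xi q_\pm$, so that $|U|=r|\xi|$. Orthogonality to the action field of $\xi$ gives $|U|^2=-\langle X_v,\xi v\rangle$, and hence $|U|\le\kappa|X_v|/r$. By (1),
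$$|U|^2\le2\kappa^2\varepsilon^{-2}|\nabla\Phi|\;\mathrm{II}(X,X).\tag{2}$$

In particular, a plane orthogonal to the orbit projects injectively to $TB$. Choose a basis $X+U$, $Y+U'$ of the plane such that $X,Y$ are $\mathrm{II}$-orthonormal. The Gauss equation gives $R_B(X,Y,Y,X)=1$. By Lemma 3.2, (1) and (2),
$$K\ge1+\frac{A\varepsilon^3(e^t-\eta)}{r\,|\nabla\Phi|}\big(|U|^2+|U'|^2\big)\ge1-8A\kappa^2\eta>0.\tag{3}$$

**The quotient.** By O'Neill's formula, $P_z/\star$ has positive curvature, and its metric depends smoothly on $z$. The maps $((v,t),q_\pm)\mapsto(q_\pm^{-1}v,t)$ identify the quotients of the two charts with $B_\pm$. The transition map is $\sigma_\beta$, and the principal action descends to the linear action. So the family of quotients is $E_\beta$.

Finally, suppose $\beta(z_0,\cdot)\equiv1$. Then $\omega$ is flat, so (3) holds everywhere, and it remains true as $A$ decreases to $0$. At $A=0$ the quotient is a Cheeger deformation of $B$. Undo this deformation, and then deform $B$ to a round sphere through strictly convex hypersurfaces. The curvature stays positive throughout. ∎

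## 4. The Kreck–Stolz invariant of a family

For $m\ge2$, put
$$c_m=\frac1{2^{2m+1}(2^{2m-1}-1)},\qquad N_m=\hat A_m+c_mL_m.$$
The polynomial $N_m$ does not involve $p_m$. Let $W^{4m}$ be a compact spin manifold whose boundary has zero rational Pontryagin classes. Choose lifts $\bar p_i\in H^{4i}(W,\partial W;\mathbb Q)$ of the classes $p_i(W)$, and put
$$\theta(W)=-\langle N_m(\bar p_1,\dots,\bar p_{m-1}),[W,\partial W]\rangle+c_m\operatorname{sign}W.$$

Let $E^{4m-1}$ be a closed spin manifold with zero rational Pontryagin classes, and let $h$ be a metric of positive scalar curvature (psc) on it. Kreck and Stolz [KS, §2] define $s(E,h)\in\mathbb Q$ with the following properties.

* It is a spin isometry invariant and depends only on the path component of $h$ among psc metrics.
* It is additive under disjoint union and changes sign with the orientation.
* If $E=\partial W$, then $s(E,h)-\theta(W)$ is an integer. This integer is zero if $h$ extends to a psc metric on $W$ that is a product near the boundary.

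Let $n,k$ be as in Theorem B, and put $4m=n+k+1$. Let $Z^k$ be a closed spin manifold, and let $f:Z\to\mathcal M^{\mathrm{scal}>0}_{x_0}(S^n)$ correspond to a bundle $E\to Z$ with fibrewise metric $g$.

The framed section and the spin structure of $Z$ determine a spin structure on $E$. We have $H^*(E)\cong H^*(Z)\oplus H^{*-n}(Z)$, so classes of positive degree divisible by four are detected on the fibres. Thus $E$ has zero rational Pontryagin classes.

Choose a horizontal distribution and a metric $g_Z$, and put $h_R=g+R^2g_Z$. The submersion formula [Be, 9.37] gives
$$\mathrm{scal}(h_R)=\mathrm{scal}(g)+R^{-2}f_1-R^{-4}f_2,\tag{4}$$
where $f_1,f_2$ are independent of $R$ and $f_2\ge0$. For large $R$, the metric $h_R$ is therefore psc, and its path component is independent of the choices. Define $s(Z,f)=s(E,h_R)$.

**Lemma 4.1.** *This defines a homomorphism $s:\Omega_k^{\mathrm{Spin}}(\mathcal M^{\mathrm{scal}>0}_{x_0}(S^n))\to\mathbb Q$.*

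*Proof.* Suppose the family extends over a compact spin manifold $Y^{k+1}$, which we may assume has no closed components. Let $W$ be its total space. By (4), $h_R$ extends to a psc metric on $W$, a product near the boundary, when $R$ is large. So $s(Z,f)=\theta(W)$.

Since $H^4(Y;\mathbb Q)=0$, we have $H^{4i}(W;\mathbb Q)=0$ for $0<4i<n$. Every monomial of $N_m$ has a factor of degree at most $2m<n$, so it contributes zero. Also $H^{2m}(W;\mathbb Q)=0$, because $k+1<2m<n$. Hence $\theta(W)=0$. ∎

Giving $S^k$ its bounding spin structure, we obtain a homomorphism on $\pi_k$. Since $k\le3$, we may also regard $s$ as a rational cohomology class of degree $k$.

The next lemma rests on the idea of Lawson and Yau [LY], in the Cheeger-deformation form of [CeS]. An action is *semifree* if it is free away from its fixed set.

**Lemma 4.2.** *Suppose that $G$ acts fibrewise on $E$, and that $g$ is invariant and has positive sectional curvature. Suppose that $E=\partial W$ as a spin $G$-manifold, where $W$ is connected and the action on $W$ is non-trivial, semifree and has fixed points. Then $s(Z,f)=\theta(W)$.*

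*Proof.* For an invariant metric $h$, let $h^\lambda$ be its Cheeger deformation. This is the quotient metric of $h+\lambda^2g_G$ under the diagonal action, with $h^\infty=h$.

Choose the horizontal distribution to be invariant. Extend $h_1$ to an invariant metric $H$ on $W$ that is a product near the boundary.

*Step 1: $H^\lambda$ is psc for small $\lambda$.* For this step we may replace $W$ by its double. The metric $\lambda^{-2}H^\lambda$ is the quotient metric of $(W,\lambda^{-2}H)\times G$. By O'Neill's formula, its sectional curvatures are at least $-O(\lambda^2)$.

It therefore suffices to show the following. Given $\lambda_i\to0$ and $w_i\in W$, along a subsequence there are planes at $w_i$ whose rescaled curvatures have a positive lower bound. There are two cases.

Suppose that $\operatorname{dist}(w_i,W^G)/\lambda_i$ is bounded away from zero. By semifreeness, there is $c>0$ such that the action field of each $\xi$ has length at least $c|\xi|$ at $w_i$, in the metric $\lambda_i^{-2}H$. So each unit vector of $T_1G$ is the second component of a horizontal vector whose first component has length at most $1/c$. Two orthonormal vectors of $T_1G$ give the required plane.

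Suppose instead that $\operatorname{dist}(w_i,W^G)/\lambda_i\to0$. In normal coordinates at the nearest fixed points, the rescaled quotients subconverge smoothly to $(V'\times G)/G$ near $[0,1]$, where $V'$ is a non-trivial representation. The horizontal distribution of $V'\times G$ is the common kernel of the forms
$$\langle\xi v,dv\rangle+\langle\xi,dq\,q^{-1}\rangle.$$
At $(0,1)$ it equals $V'$. On this space the differentials of these forms are $2\langle\xi X,Y\rangle$, which do not all vanish. So the O'Neill term is positive on some plane. This completes Step 1.

*Step 2: comparison with $h_R$.* Fix $\lambda_0$ such that $H^{\lambda_0}$ is psc. Then $s(E,h_1^{\lambda_0})=\theta(W)$.

The orbits are vertical, so $h_R^\lambda=g^\lambda+R^2g_Z$ with the same horizontal distribution. Every $g^\lambda$ has positive sectional curvature. By (4), $\mathrm{scal}(h_R^{\lambda_0})$ is a concave function of $R^{-2}$. It is positive at $R^{-2}=0$ and at $R^{-2}=1$, and hence for all $R\ge1$.

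For sufficiently large $R$, compactness shows that $h_R^\lambda$ is psc for all $\lambda\in[\lambda_0,\infty]$. Thus $h_R$ is joined to $h_1^{\lambda_0}$ through psc metrics. ∎

## 5. Families with non-zero invariant

### Gauge transformations of the Hopf bundle

Let $j\ge2$, and let $G$ act on $\mathbb H^j$ by left multiplication. Equivariant maps $S^{4j-1}\to G$ are the sections of a bundle over $\mathbb{HP}^{j-1}$ with fibre $G$. Evaluation at a point is a fibration from this section space to $G$. The second homotopy group of its fibre is built from the finite groups $\pi_{4i+2}(S^3)$, $1\le i<j$.

Consequently there is a smooth equivariant map
$$\gamma:S^3\times S^{4j-1}\to G,\qquad\gamma(*,\cdot)\equiv1,$$
which has degree $d\ne0$ on $S^3\times\{\mathrm{pt}\}$. For $j=2$ we can take $d=12$, since $\pi_6(S^3)=\mathbb Z/12$.

Let $V=\mathbb H^j\oplus\mathbb R^a$ and $n=4j+a$. Identify a tubular neighbourhood of $S^{4j-1}$ in $S(V)$ with $D^a\times S^{4j-1}$. Given a smooth map $\varphi:Z\times D^a\to S^3$ that equals $*$ near $Z\times\partial D^a$, put
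$$\beta_\varphi(z,y,w)=\gamma(\varphi(z,y),w),$$
and extend by $1$. Write $E_\varphi$ for $E_{\beta_\varphi}$.

We will also use a second description. Cut $S^3\times D^{4j}$ along a concentric sphere in each fibre, and reglue by $\sigma_\gamma$. This gives a disc bundle $D_\gamma\to S^3$, trivialised near the boundary. A disc slightly larger than a hemisphere in $S(\mathbb H^j\oplus\mathbb R)$ has a tubular neighbourhood $D^a\times D^{4j}$ in $S^n$. This neighbourhood contains the regluing locus and misses one pole. Hence:

$$E_\varphi\text{ is obtained from }Z\times S^n\text{ by replacing }Z\times D^a\times D^{4j}\text{ with }\varphi^*D_\gamma.\tag{5}$$

In other words, $E_\varphi$ is given by the Gromoll map $\Omega^aB\mathrm{Diff}_\partial(D^{4j})\to B\mathrm{Diff}_\partial(D^n)$.

Write CT for the constant term of a Laurent series at $0$, and put
$$A_m=\mathrm{CT}\,\frac{\cosh^2x}{\sinh^{2m}x},\qquad B_m=\mathrm{CT}\,\frac{\coth^{2m}x}{\cosh2x}.$$

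**Proposition 5.1.** *Let $Z=S^k$ with $1\le k\le3$ and $a=3-k$, or let $Z$ be a point and $a=3$. Suppose that $\varphi$ has degree one and equals $*$ outside a small 3-ball. Then $E_\varphi$ bounds a spin $G$-manifold $W$ as in Lemma 4.2. With $m=j+1$,*
$$\theta(W)=\pm\,d\,c_m\big((4^m-2)A_m+B_m\big)\ne0.$$
*For $j=2$ and $d=12$, this number is $\pm1/248$.*

When $Z$ is a point, the formula agrees with the one in [GG2].

*Proof.* **The filling.** Embed $T=Z\times D^{a+1}$ in $S^4$ in the standard way. The closure $T'$ of its complement is $D^{k+1}\times S^a$, or $D^4$ if $Z$ is a point. We have
$$Z\times S^n=(T\times S^{4j-1})\cup(\partial T\times D^{4j}).$$
The regluing that produces $E_\varphi$ takes place over a 3-ball in the interior of $T$.

The same regluing turns $S^4\times S^{4j-1}$ into the sphere bundle of a quaternionic line bundle $\xi$ over $Y=S^4\times\mathbb{HP}^{j-1}$. Put
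$$W=D(\xi)\cup_{T'\times S^{4j-1}}(T'\times D^{4j}),$$
with corners rounded. Scalar multiplication gives a semifree action with fixed points, and $\partial W=E_\varphi$ equivariantly.

By excision,
$$H^i(W,D(\xi))\cong H^{i-4j}(T').\tag{6}$$
So $W$ has a unique spin structure. If $k=1$, the framed section bounds a framed disc in $T'\times\{0\}$. Hence the induced spin structure on $E_\varphi$ is the one used in Section 4.

**Cohomology.** Cone off the sphere $S^{4j-1}\subset S(\xi)$ over every point of $S^4$. This gives a topological $\mathbb{HP}^j$-bundle $\widehat W\to S^4$ containing $W$. The closure of the complement of $W$ retracts onto $T$, which has no cohomology in degrees $\ge4$. So rational classes of these degrees on $\widehat W$ lift to $(W,\partial W)$, and $\operatorname{sign}W=\operatorname{sign}\widehat W$.

Orient quaternionic line bundles so that their total Pontryagin class is $(1+e)^2$, where $e$ is the Euler class. Let $e\in H^4(\widehat W)$ be dual to the zero section $Y$, and let $y$ be the pullback of a generator of $H^4(S^4)$. Choose the sign of $y$ so that $u=e-dy$ restricts on $Y$ to the Euler class of the tautological bundle.

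With a suitable orientation,
$$y^2=0,\qquad\int_{\widehat W}e^jy=1,\qquad\int_{\widehat W}e^{j+1}=\int_Y(u+dy)^j=jd.$$
It follows that
$$\int_{\widehat W}u^{m-b}e^b=(b-1)d,\qquad0\le b\le m.\tag{7}$$
The multiples of $y$ form a half-dimensional isotropic subspace of the middle cohomology, so the signature is zero.

In degrees at most $4j$, the total Pontryagin class of $W$ is the restriction of
$$\hat p=(1+u)^{2j}(1+4u)^{-1}(1+e)^2.$$
Indeed, the formula $p(\mathbb{HP}^i)=(1+u)^{2i+2}(1+4u)^{-1}$ shows that the two classes agree on $D(\xi)$ and on the fibres $\mathbb{HP}^j$ over the interior of $T'$. By (6), these restrictions detect all classes in this range. Thus $\theta(W)=-\int_{\widehat W}N_m(\hat p)$.

**The number.** Consider a genus with characteristic series $Q(x)=x/f(x)$. By (7), its value on $\hat p$ is
$$d\,[x^{2m}]\Big(\frac{Q(x)^{2j}}{Q(2x)}\,\big(\tfrac12x\partial_x-1\big)Q(x)^2\Big)=-\frac d2\,\mathrm{CT}\,\frac{f(2x)f'(x)}{f(x)^{2m+1}}.$$
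For $f=2\sinh(x/2)$ this is $-d\,4^{-m}A_m$. For $f=\tanh x$ it is $-dB_m$. This proves the formula. Direct expansion gives
$$A_2=-\tfrac4{45},\qquad A_3=\tfrac8{189},\qquad B_3=-\tfrac{244}{189},$$
and hence the value $\pm1/248$.

**Non-vanishing.** Substituting $w=\tanh x$ in the residue that defines $B_m$ gives
$$B_m=[w^{2m}]\,\frac{w}{(1+w^2)\operatorname{artanh}w}.$$
The sequence $1/(2i+1)$ is log-convex. So Kaluza's theorem [Ka] gives $w/\operatorname{artanh}w=1-\sum_{i\ge1}b_iw^{2i}$ with all $b_i\ge0$. This function is positive on $(0,1)$, so $\sum b_i\le1$. Therefore $|B_m|\le2$.

Next, integrate $\cosh^2x/(x\sinh^{2m}x)$ around the strip $|\operatorname{Im}x|\le\pi/2$. For $m\ge2$ this gives
$$|A_m|=\frac12\int_{\mathbb R}\frac{\sinh^2x}{\cosh^{2m}x}\,\frac{dx}{x^2+\pi^2/4}.$$
By the Cauchy–Schwarz inequality, $|A_{m+1}/A_m|$ is non-decreasing in $m$. It is therefore at least $|A_3/A_2|=10/21>1/4$. For $m\ge3$ we conclude that
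$$(4^m-2)|A_m|\ge62\cdot\tfrac8{189}>2\ge|B_m|.\qquad∎$$

### Dimension six

**Proposition 5.2.** *There is a loop in $\mathcal M^{\sec>0}_{x_0}(S^6)$, based at the round metric, on which $s\ne0$.*

*Proof.* Let $G$ act by conjugation on $V=\operatorname{Im}\mathbb H\oplus\operatorname{Im}\mathbb H$ and on $V\oplus\mathbb R=\operatorname{Im}\mathbb H\oplus\mathbb H$. By [DMR], the Gromoll–Meyer sphere $\Sigma^7$ is the twisted sphere $E_b$, where $b:S(V\oplus\mathbb R)\to G$ is the smooth equivariant map
$$b(x,w)=w\,e^{\pi x}\,w^{-1}\quad(w\ne0),\qquad b(x,0)=-1.$$

This map equals $1$ at the two fixed points $(0,\pm1)$. Using the exponential chart and an invariant cutoff, deform it equivariantly so that it equals $1$ near those points. It is then supported in an annulus $I\times S(V)$. Regarding $I$ as an arc in $S^1$ gives $\beta:S^1\times S(V)\to G$, and Theorem 3.1 gives a loop.

Perform surgery on the framed section of $E_\beta$. The result is
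$$S^7=(D^2\times S(V))\cup(S^1\times D(V)),$$
cut along $I\times S(V)$ and reglued by $\sigma_b$. Since any two arcs in an open disc are isotopic, this manifold is $\pm\Sigma^7$.

The trace of the surgery is spin and has no cohomology in degrees 3 and 4. Attach to it a spin filling $W'$ of $\Sigma^7$. This gives $s\equiv\pm\theta(W')\pmod{\mathbb Z}$. Up to sign, $\theta(W')$ modulo $\mathbb Z$ is the Eells–Kuiper invariant of $\Sigma^7$ [EK]. It is non-zero because $\Sigma^7$ is exotic. ∎

## 6. Proofs of Theorems B, C and D

### Proof of Theorem B

For $(n,k)=(6,1)$, use Proposition 5.2. Otherwise $n+k=4j+3$ with $j\ge2$, and we combine Theorem 3.1, Lemma 4.2 and Proposition 5.1. In either case we obtain a class in $\pi_k\mathcal M^{\sec>0}_{x_0}(S^n)$ with $s\ne0$. By Lemma 4.1, it has infinite order in $\pi_k\mathcal M^C_{x_0}(S^n)$.

Its image in $\pi_kB\mathrm{Diff}_\partial(D^n)$ has finite order. For $n=6$, this group is the finite group $\Theta_7$. In the other cases, (5) shows that the image comes from $\pi_3B\mathrm{Diff}_\partial(D^{4j})$. That group is torsion, because $\pi_iB\mathrm{Diff}_\partial(D^{2l})\otimes\mathbb Q=0$ for $2l\ge6$ and $i<2l-1$ [KR]. By (F1), a non-zero multiple of our class lifts to $\pi_k\mathcal R^C(S^n)$.

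For $k=2$, apply Theorem 3.1 to $Z=(S^2)^l$ and
$$\beta(z_1,\dots,z_l,v)=\beta_\varphi(z_1,v)\cdots\beta_\varphi(z_l,v).$$
On each factor $S^2$, this family restricts to $E_\varphi$ with an invariant, positively curved fibrewise metric. By Lemma 4.2, the pullback of the degree-two class $s$ is non-zero on each factor. Its $l$-th power is therefore non-zero. ∎

### Proof of Theorem C

Write $\mathcal R$, $\mathcal O$ and $\mathcal M$ for the space of psc metrics on $S^n$, its observer moduli space and its full moduli space. Let $\pi:\mathcal O\to\mathcal M$ be the projection. It suffices to show that $s:\pi_1\mathcal O\to\mathbb Q$ factors through $\pi_1\mathcal M$.

The space $\mathcal R$ is open in a Fréchet space. By (F1), $\mathcal O$ is therefore locally path connected and semilocally simply connected. So $s\in H^1(\mathcal O;\mathbb Q)$ is the monodromy of a principal bundle $\widetilde{\mathcal O}\to\mathcal O$ with discrete group $\mathbb Q$. We show that this bundle descends to $\mathcal M$.

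Let $\mathrm{Fr}=\mathrm{Diff}(S^n)/\mathrm{Diff}_{x_0}(S^n)$ be the oriented frame bundle, so that $\mathcal O=(\mathcal R\times\mathrm{Fr})/\mathrm{Diff}(S^n)$. Fix $g\in\mathcal R$, and let $\Gamma$ be its group of orientation-preserving isometries. Ebin's slice theorem [Eb] gives a $\Gamma$-invariant slice $S\ni g$ such that $U=S/\Gamma$ is open in $\mathcal M$ and
$$\pi^{-1}(U)=(S\times\mathrm{Fr})/\Gamma.$$

Shrink $S$ so that the segments from $g$ to the points of $S$ lie in $\mathcal R$. The linear contraction to $g$ is $\Gamma$-equivariant. So the inclusion $\pi^{-1}(U)\to\mathcal O$ factors up to homotopy through $\mathrm{Fr}/\Gamma$.

The compact Lie group $\Gamma$ acts freely on $\mathrm{Fr}\simeq SO(n+1)$. Hence $\mathrm{Fr}/\Gamma$ is a connected manifold with finite fundamental group. Every principal $\mathbb Q$-bundle on it is trivial, so $\widetilde{\mathcal O}$ is trivial over $\pi^{-1}(U)$.

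The transition functions between these trivialisations are locally constant. The fibres of $\pi$ are connected and $\pi$ is open, so they descend to locally constant functions on the overlaps in $\mathcal M$. They define a principal $\mathbb Q$-bundle on $\mathcal M$ whose pullback is $\widetilde{\mathcal O}$. Its monodromy is the required factorisation of $s$.

By Theorem B, the composite $\pi_1\mathcal M^C(S^n)\to\pi_1\mathcal M\to\mathbb Q$ is non-zero. ∎

### Proof of Theorem D

Take $j=2$, $d=12$, $p=31$ and $a=n-8$. Then $k+a=3+60i$ for some $i\ge0$. Let $Z$ be a compact manifold with boundary that is homotopy equivalent to $P^k$. Choose $\varphi$ to represent
$$\alpha_i:Z\wedge S^a\simeq P^{3+60i}\to S^3.$$
Theorem 3.1 gives a map $P^k\to\mathcal M^{\sec>0}_{x_0}(S^n)$. We show that its composite to $B\mathrm{Diff}_\partial(D^n)$ is essential. This proves the theorem, since any map from $P^k$ to a space with $\pi_{k-1}=\pi_k=0$ is null-homotopic.

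By the Alexander trick, a $D^n$-bundle trivialised on its boundary is topologically trivial in a homotopically unique way. Its total space is then a smoothing of $Z\times D^n$. Smoothing theory [KiS] assigns to it a map $Z\wedge S^n\to\mathrm{Top}/O$. This construction is natural in $Z$. It commutes with the Gromoll map, which does not change the total space.

By (5), the invariant of $D_\gamma$ is, up to sign, the class
$$\sigma\in\pi_{11}(\mathrm{Top}/O)=\Theta_{11}$$
of the homotopy sphere in Proposition 5.1 with $Z$ a point. On homotopy spheres, $\theta$ modulo $\mathbb Z$ is additive [EK]. Its value on $\sigma$ is $\pm1/248$, so 31 divides the order of $\sigma$.

Again by (5), the invariant of $E_\varphi$ is $\pm\sigma\circ\Sigma^8\alpha_i$. It remains to show that this map is essential.

Let $F$ be the monoid of stable self-equivalences of spheres. We use the following classical results.

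* For $l\ge2$, the cokernel of $\pi_{4l}(F/O)\to\pi_{4l}(F/\mathrm{Top})=\mathbb Z$ is $bP_{4l}$. Its order is divisible by $2^{2l-1}-1$. Moreover $\Theta_{11}=bP_{12}=\mathbb Z/992$ [KM, MM].
* At an odd prime, $F/\mathrm{Top}\simeq BSO$ and $F/O\simeq BSO\times\operatorname{Cok}J$ (Sullivan; see [MM, Chapters 4–5]).
* The space $\operatorname{Cok}J$ is acyclic for $K$-theory [HS]. So at an odd prime, every map $\operatorname{Cok}J\to BSO$ is null-homotopic.

Lift $\sigma$ to $x\in\pi_{12}(F/\mathrm{Top})=\mathbb Z$. The integer $x$ is prime to 31. Localise at 31, and put $4l=12+60i$. By (F2), the map
$$x\circ\Sigma^9\alpha_i:P^{4l}\to F/\mathrm{Top}\simeq BSO$$
is essential. If $\sigma\circ\Sigma^8\alpha_i$ were null-homotopic, this map would lift to $F/O$. However,
$$[P^{4l},F/O]=\pi_{4l}(BSO)/31\ \oplus\ [P^{4l},\operatorname{Cok}J].$$
The second summand maps to zero in $[P^{4l},F/\mathrm{Top}]$ by the third result above. The first also maps to zero: since $5$ divides $2l-1=5+30i$, the prime 31 divides $2^{2l-1}-1$ and hence $|bP_{4l}|$. So no such lift exists, and $\sigma\circ\Sigma^8\alpha_i$ is essential. ∎
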